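\documentclass[a4paper,10pt]{article}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{{\mathbb R}}
\def\norm#1{\|#1\|}
\def\inner#1#2{\langle #1,#2\rangle}
\def\calA{\mathcal{A}}
\def\calN{\mathcal{N}}

\theoremstyle{plain}
\newtheorem*{thmsn}{Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}

\begin{document}

\title{Geodesic rays of the $N$-body problem\\ with general attractive forces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Burgos and Maderna proved that along a geodesic ray of the Newtonian
$N$-body problem each mutual distance grows like $t$ or like $t^{2/3}$.
We show that this alternative does not depend on Newton's law.
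For every attractive pair potential which is convex and regularly varying
at infinity, of any index from $0$ to $-\infty$ inclusive,
each distance grows either linearly or at the rate of the
parabolic escape of two bodies.
This covers all homogeneous potentials, strong forces included,
as well as exponential and logarithmic decay.
Every asymptotic velocity, with or without collisions, is attained.
An example with four bodies shows that the alternative
fails for some smooth attractive potentials.

\medskip
\noindent{\bf Keywords:} $N$-body problem, geodesic ray,
free time minimizer, regular variation.

\noindent{\bf AMS Subject Classification:} 70F10, 70F15, 70G75, 37J51.
\end{abstract}

\section{Introduction}

Since Chazy \cite{Cha}, the motions of the $N$-body problem that exist
for all future time have been sorted by the growth of their mutual distances.
Marchal and Saari \cite{MarSaa} showed that a Newtonian motion of this kind
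is either superhyperbolic or of the form $ta+O(t^{2/3})$.
The remainder may conceal bounded subsystems and oscillations.
Burgos and Maderna \cite{BuMa} found that all these phenomena disappear
when the motion minimizes the action.
Our aim is to determine how much of their theorem is due to
the particular form of the force.

Let $E$ be a Euclidean space with norm $|\cdot|$.
Except in Section \ref{ss:line}, we assume $\dim E\geq2$.
Given masses $m_1,\dots,m_N>0$, a configuration
$x=(r_1,\dots,r_N)\in E^N$ has mass norm $\norm{x}^2=\sum m_i|r_i|^2$
and mutual distances $r_{ij}=|r_i-r_j|$.
We call \emph{attractive potential} any continuous nonincreasing function
$f:[0,+\infty)\to(0,+\infty]$ which is finite on $(0,+\infty)$
and tends to $0$ at infinity. For arbitrary constants $c_{ij}>0$ we put
\[
U(x)=\sum_{i<j}c_{ij}\,f(r_{ij}),\qquad
\calA(\gamma)=\int\tfrac12\norm{\dot\gamma}^2+U(\gamma)\;dt .
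\]
Newton's law is the case $f(r)=1/r$, $c_{ij}=m_im_j$.

\begin{definition}
An absolutely continuous curve is a \emph{minimizer} if its restriction to
each compact interval has finite action, and minimizes $\calA$ among
the curves with the same ends and the same duration.
A \emph{ray} is a minimizer defined on $[0,+\infty)$.
\end{definition}

Rays are allowed to have collisions.
If competitors of any duration $T$ are admitted, and $\calA$ is replaced by
$\calA_h=\calA+hT$, one speaks of \emph{free time minimizers} of $\calA_h$.
These are the minimizing geodesics of the Jacobi-Maupertuis metric
$2(h+U)\norm{dx}^2$, traversed with energy $h$.
A free time minimizer defined on $[0,+\infty)$ is thus a ray.

\begin{notation}
For positive functions, $\varphi\approx\psi$ means that
$\varphi/\psi$ and $\psi/\varphi$ are bounded for large $t$.
\end{notation}

\begin{thmsn}[Burgos-Maderna \cite{BuMa}]
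In the Newtonian problem, let $x$ be a collision-free free time minimizer of
$\calA_h$ on $[0,+\infty)$, with $h\geq0$. Then each pair $i<j$ satisfies
$r_{ij}(t)\approx t$ or $r_{ij}(t)\approx t^{2/3}$.
\end{thmsn}

The related results known to us fall into three groups.

\begin{enumerate}
\item[(i)] For Newton's law the picture is detailed.
The case $h=0$ of the theorem is due to Da Luz and Maderna \cite{DaLMa}.
Rays with prescribed asymptotics were constructed by Maderna and Venturelli
\cite{MaVe} and by Polimeni and Terracini \cite{PoTe}.
Wang and Yu \cite{WaYu} proved that the shape of a parabolic subsystem converges.

\item[(ii)] For $f(r)=r^{-\alpha}$, rays were constructed by Yu \cite{Yu},
by Berti, Polimeni and Terracini \cite{BPT}, and by Wu \cite{Wu}.
Their existence theorems reach all $\alpha>0$ for hyperbolic motions,
and $0<\alpha<2$ when parabolic clusters are present.
Wu also obtains expansions and eventual minimality for motions which are
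\emph{assumed} to have a profile $ta+t^{2/(2+\alpha)}b$ with minimal
cluster shapes. These results do not determine the behaviour of an arbitrary ray.

\item[(iii)] Without homogeneity, Liu, Yan and Zhou \cite{LYZ} construct
hyperbolic motions under a condition on the speed of decay.
Assouline and Mazzucchelli \cite{AsMa} exclude, for a class of potentials,
free time minimizers defined on all of $\R$.
For bounded potentials with power decay, Derezi\'nski \cite{Der} gives the
asymptotic velocity of any solution and an upper bound for the size of its clusters.
\end{enumerate}

The proof in \cite{BuMa} rests on the Marchal-Saari analysis of Newtonian
subsystems, and to our knowledge the theorem has not been proved for
any other force. To state our extension, define the \emph{parabolic scale}
$\rho(t)$ as the unique positive solution of
\[
\rho=t\,\sqrt{f(\rho)}\,.
\]
Up to constants, it is the distance at time $t$ between two bodies
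that escape from each other with zero energy.
We use two conditions, which concern only large distances.

\begin{enumerate}
\item[(C)] $f$ is convex and of class $C^1$ on some half-line $[R_0,+\infty)$.
\item[(P)] Every sequence $R_n\to+\infty$ has a subsequence along which
\[
f(R_nr)/f(R_n)\to r^{-\alpha}\quad\text{for all }r>0,
\]
for some $\alpha\in[0,+\infty]$.
\end{enumerate}

Here $r^{-\infty}$ equals $+\infty$, $1$ or $0$ according as
$r<1$, $r=1$ or $r>1$.
Condition (C) says that the attraction eventually weakens with distance.
Condition (P) holds whenever $-rf'(r)/f(r)$ has a limit in $[0,+\infty]$,
but it allows $\alpha$ to depend on the subsequence.
No rate of decay is required, and no condition is placed on the singularity at $r=0$.

\begin{thm}\label{thm:main}
Let $f$ be an attractive potential satisfying {\rm(C)} and {\rm(P)},
and let $x$ be a ray. Then $\dot x(t)$ converges to some $a\in E^N$, we have
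$x(t)=ta+O(\rho(t))$, and for all $i<j$
\[
r_{ij}(t)\approx t\ \ \text{ if }a_i\neq a_j,
\qquad\qquad
r_{ij}(t)\approx\rho(t)\ \ \text{ if }a_i=a_j .
\]
In particular, all the mutual distances tend to infinity.
\end{thm}

If the germ of $f$ at infinity lies in a Hardy field, then $f''$ has
eventually constant sign and $-rf'/f$ has a limit, so both conditions hold.
The theorem therefore applies to every attractive potential written with
real algebraic operations, exponentials and logarithms.
Computing $\rho$ in some cases gives the following.

\begin{coro}
Along any ray, a mutual distance which is not $\approx t$ is
\[
\begin{array}{ll}
\approx t^{2/(2+\alpha)} & \text{for } f(r)=r^{-\alpha},\ \text{ whatever }\alpha>0,\\[2pt]
\approx \log t & \text{for the Yukawa potential } f(r)=e^{-r}/r,\\[2pt]
\approx \sqrt{\log t} & \text{for } f(r)=e^{-r^2},\\[2pt]
\approx t/\sqrt{\log t} & \text{for } f(r)=1/\log(2+r).
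\end{array}
\]
\end{coro}

Part of the description needs only (C). So does the existence of rays,
which shows that every partition into clusters occurs in Theorem \ref{thm:main}.

\begin{thm}\label{thm:convex}
Let $f$ be an attractive potential satisfying {\rm(C)}.
\begin{enumerate}
\item[(i)] For every ray $x$ there is $a\in E^N$ such that
\[
x(t)=ta+O(\rho(t)),\qquad
\frac1t\int_t^{2t}U(x(s))\,ds=O\big(f(\rho(t))\big).
\]
The ray has energy $h=\frac12\norm{a}^2$ and is a free time minimizer of $\calA_h$.
\item[(ii)] For every $a\in E^N$ and every $x_0$ with $U(x_0)<+\infty$,
there is a ray with $x(0)=x_0$ and $x(t)/t\to a$.
\end{enumerate}
\end{thm}

One would like Theorem \ref{thm:main} to hold for all attractive potentials.
This is false.

\begin{thm}\label{thm:example}
For four equal masses in the plane, there are constants $c_{ij}>0$,
a smooth bounded attractive potential $f$,
and a free time minimizer $x$ of $\calA_0$ on $[0,+\infty)$, such that
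\[
x(t)=o(t)\qquad\text{and}\qquad\liminf_{t\to+\infty}\;r_{12}(t)/\rho(t)=0 .
\]
\end{thm}

In this example both (C) and (P) fail, and the $c_{ij}$ are not all equal.
We do not know whether (C) alone suffices in Theorem \ref{thm:main},
nor whether $r_{ij}(t)\to+\infty$ along the rays of every attractive potential.

Sections \ref{s:prelim} and \ref{s:sub} contain the tools, and
Section \ref{s:vel} proves Theorem \ref{thm:convex}.
The lower bound on the distances is proved in Section \ref{s:main}
by rescaling each cluster.
For $\alpha>0$ the limit problem has collision-free minimizers.
For $\alpha=0$ it has no force at all, and we must follow the energy
of subsystems across an unbounded number of scales.
The example is built in Section \ref{s:ex}.

\section{The variational setting and preliminaries}\label{s:prelim}

The letters $C$ and $c$ stand for positive constants that may change
from line to line. We write $\mu=\sum_{i<j}c_{ij}$.
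The action is coercive and weakly lower semicontinuous in $H^1$.
Hence a minimizer with given ends and duration exists
as soon as one competitor has finite action.

Put $v(t)=\rho(t)/t$, so that $f(\rho(t))=v(t)^2$.
Since $r/\sqrt{f(r)}$ increases from $0$ to $+\infty$,
the function $\rho$ increases to $+\infty$,
while $v$ is nonincreasing and tends to $0$. In particular
\begin{equation}\label{eq:doubling}
\rho(t)\leq\rho(\lambda t)\leq\lambda\rho(t)\qquad(\lambda\geq1).
\end{equation}
Let $\omega$ be a positive solution of $\dot\omega=k\sqrt{f(c\,\omega)}$
on $[t_1,+\infty)$, where $k,c>0$ and $t_1\geq0$.
As $\dot\omega$ is nonincreasing, for large $t$ we have
$\omega\geq(t-t_1)k\sqrt{f(c\,\omega)}$ and $\omega/2\leq tk\sqrt{f(c\,\omega/2)}$.
This gives $\rho(ck(t-t_1))\leq c\,\omega(t)\leq2\rho(ckt)$, hence
\begin{equation}\label{eq:omega}
\omega\approx\rho\,.
\end{equation}

Under (C), the force $g=-f'$ is positive and nonincreasing
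on $[R_0,+\infty)$, and for $r\geq2R_0$
\begin{equation}\label{eq:g}
\int_r^{+\infty}g=f(r),\qquad r\,g(r)\leq2f(r/2).
\end{equation}

\subsection{An upper bound for the minimal action}

As in Maderna's estimate \cite{Ma}, we join two configurations
by first spreading out the bodies.
Fix a unit vector $e\in E$. Given $x$, rank the bodies by nondecreasing
values of $\inner{r_i}{e}$, and let $\nu(x)$ be the configuration
that places the body of rank $k$ at $ke$. Then
\begin{equation}\label{eq:spread}
r_{ij}(x+s\,\nu(x))^2\geq r_{ij}(x)^2+s^2\qquad(s\geq0).
\end{equation}

\begin{lemma}\label{lem:path}
Let $U(x),U(y)<+\infty$, let $\tau,R>0$ and $0<\theta\leq1/4$.
There is a curve $\gamma$ from $x$ to $y$, of duration $\tau$,
which stays within $CR$ of the segment $[x,y]$ and satisfies
\[
\calA(\gamma)\leq(1+6\theta)\frac{\norm{x-y}^2}{2\tau}+\mu\tau f(R)
+\frac{CR^2}{\theta\tau}+CR\Big(\sqrt{U(x)}+\sqrt{U(y)}\Big).
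\]
The constant $C$ depends only on $E$ and the masses.
\end{lemma}

\begin{proof}
Since $\dim E\geq2$, there is $c_*\in(0,1]$ such that the unit ball of $E$
is never covered by the $c_*$-neighbourhoods of $N$ lines.
Put $R'=4R/c_*$, $x'=x+R'\nu(x)$ and $y'=y+R'\nu(y)$.
Along $[x',y']$ each relative position stays on a line.
We can thus choose $w_1,\dots,w_N$ one after another, with $|w_i|\leq R'/4$,
so that all distances are at least $R$ along $[x'+w,y'+w]$.
By \eqref{eq:spread}, the same is true along $[x',x'+w]$ and $[y',y'+w]$.

Go from $x$ to $x'$ at constant speed in time
$\min\{\theta\tau/2,\,R/\sqrt{U(x)}\}$.
On this segment $U\leq U(x)$, so its action is at most
$CR^2/(\theta\tau)+CR\sqrt{U(x)}$.
Use the rest of the time $\theta\tau$ to reach $x'+w$,
with kinetic action at most $CR^2/(\theta\tau)$.
Treat the end $y$ symmetrically.
The middle segment, traversed in time $(1-2\theta)\tau$, has kinetic action at most
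\[
\frac{(\norm{x-y}+CR)^2}{2(1-2\theta)\tau}\leq
(1+6\theta)\frac{\norm{x-y}^2}{2\tau}+\frac{CR^2}{\theta\tau}\,.
\]
On the three inner segments $U\leq\mu f(R)$.
\end{proof}

\subsection{Two further tools}

The terms $\sqrt{U(x)}$ and $\sqrt{U(y)}$ will be removed by letting the
ends of the time interval vary, and using an inequality of Keller-Osserman type.

\begin{lemma}\label{lem:ric}
Let $S\geq0$ be nondecreasing and absolutely continuous on $[l_0,l_0+\ell]$,
and let $M\geq0$, $Q>0$.
If $S\leq M+Q\sqrt{S'}$ almost everywhere, then $S(l_0)\leq2M+4Q^2/\ell$.
\end{lemma}

\begin{proof}
If $S(l_0)>2M$, then $S\leq2Q\sqrt{S'}$, that is, $(-1/S)'\geq1/(4Q^2)$.
Integrating gives $1/S(l_0)\geq\ell/(4Q^2)$.
\end{proof}

We also need Marchal's theorem, only for homogeneous potentials.

\begin{thmsn}[\cite{Mar,Che,FeTe,BFT}]
Let $\dim E\geq2$ and $f(r)=r^{-\alpha}$ with $0<\alpha<2$.
A minimizer has no collision in the interior of its interval of definition.
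\end{thmsn}

For $c_{ij}=m_im_j$ this is in \cite{FeTe}.
For general $c_{ij}$ it is a case of \cite[Theorem 8]{BFT}, which treats
sums $\sum K_l\,\mathrm{dist}(x,V_l)^{-\alpha}$ with $K_l>0$
and $V_l$ linear subspaces of codimension at least two.

\section{Systems and subsystems}\label{s:sub}

From here to the end of Section \ref{s:main} we assume (C).
For a nonempty subset $B$ of $\calN=\{1,\dots,N\}$, let $m_B$ be its mass,
$y_B$ its center of mass, and $z_B=(s_i)_{i\in B}$, with $s_i=r_i-y_B$,
its centered configuration. We put
\[
U_B=\sum_{i<j,\ i,j\in B}c_{ij}f(r_{ij}),\qquad
L_B=\tfrac12\norm{\dot z_B}^2+U_B,\qquad
H_B=\tfrac12\norm{\dot z_B}^2-U_B ,
\]
and we let $\mu_B$ be the sum of the $c_{ij}$ that occur in $U_B$.
As in \cite{BuMa}, we use the orthogonal decomposition
$\sum_{i\in B}m_i|\dot r_i|^2=m_B|\dot y_B|^2+\norm{\dot z_B}^2$.

\subsection{Isolated subsystems}

\begin{lemma}\label{lem:iso}
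Let $x$ be a minimizer. Suppose that, on an open interval,
all distances between $B$ and $\calN\setminus B$ are at least $d(t)>R_0$.
Then $y_B$ is of class $C^2$ there, $H_B$ agrees almost everywhere with a locally
absolutely continuous function, and
\[
|\ddot y_B|\leq C\,g(d(t)),\qquad |\dot H_B|\leq C\,g(d(t))\,\norm{\dot z_B}.
\]
Moreover, the total energy $h=\frac12\norm{\dot x}^2-U(x)$ is constant almost everywhere.
\end{lemma}

\begin{proof}
Let $F_i$ be the force exerted on $i\in B$ by the bodies outside $B$.
It is continuous, and $|F_i|\leq Cg(d)$.
Translating all of $B$ by a compactly supported vector function
does not change $U_B$. The first variation then gives $m_B\ddot y_B=\sum F_i$.

Now replace $z_B(t)$ by $z_B(t+\epsilon\varphi(t))$, for a test function $\varphi$,
keeping $y_B$ and the other bodies unchanged.
After a change of variable, $\int L_B$ is smooth in $\epsilon$,
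with derivative $\int H_B\,\dot\varphi$ at $\epsilon=0$.
The interaction with the other bodies has derivative
$\int\varphi\sum\inner{F_i}{\dot s_i}$.
Hence $\dot H_B=\sum\inner{F_i}{\dot s_i}$ in the sense of distributions.
The last assertion is the case $B=\calN$, in which there are no outer forces.
\end{proof}

\subsection{The best splitting of a cluster}

To bound the size of a cluster, we use a convex function which locally
depends only on the centers of well separated groups.
This idea comes from scattering theory, see \cite{Der}.
The function we take is the two-means criterion of cluster analysis.

Let $A\subset\calN$ have at least two elements, and let
$z=(s_i)_{i\in A}$ be centered. For a partition of $A$ into two nonempty
sets $B$ and $B'$, put
\[
\Psi_B(z)=\sqrt{m_Bm_{B'}/m_A}\;|y_B-y_{B'}|,\qquad
\Psi(z)=\max_B\Psi_B(z).
\]
Taking singletons for $B$ shows that $\Psi$ is a norm.

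\begin{lemma}\label{lem:gap}
There is $c>0$ such that, if $\Psi_B(z)=\Psi(z)$,
then $|s_i-s_j|\geq c\,\Psi(z)$ for all $i\in B$ and $j\in B'$.
\end{lemma}

\begin{proof}
By homogeneity and compactness, it suffices to prove that $s_i\neq s_j$
when $z\neq0$. We have
\[
\norm{z}^2-\Psi_B(z)^2=\min_{p,q\in E}\;
\sum_{k\in B}m_k|s_k-p|^2+\sum_{k\in B'}m_k|s_k-q|^2 .
\]
The minimum is attained only at the centers $p$ and $q$ of $B$ and $B'$,
and $p\neq q$ because $\Psi(z)>0$. Suppose that $s_i=s_j$.
Exchanging the two sets if necessary, we can assume $|s_i-q|\leq|s_i-p|$.
Then $s_i\neq p$, and so $B\neq\{i\}$.
Moving $i$ from $B$ to $B'$, with $p$ and $q$ fixed, does not increase the sum.
Since the sum was already minimal among all partitions,
$p$ is also the center of $B\setminus\{i\}$.
This forces $s_i=p$, a contradiction.
\end{proof}

\section{The asymptotic velocity}\label{s:vel}

\subsection{Comparison with uniform motion}

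Fix $x_0$ with $U(x_0)<+\infty$. For a minimizer $x$ with $x(0)=x_0$, define
\[
u(t)=\frac{x(t)-x_0}{t},\qquad
D(t)=\calA(x|_{[0,t]})-\frac t2\norm{u(t)}^2 .
\]
Equivalently, $D(t)=\int_0^t\frac12\norm{\dot x(s)-u(t)}^2+U(x(s))\,ds$.
Differentiation gives $\dot u=(\dot x-u)/t$ and
$\dot D=\frac12\norm{\dot x-u}^2+U(x)$. By the Cauchy-Schwarz inequality,
\begin{equation}\label{eq:osc}
\norm{u(s)-u(t)}^2\leq2D(s)/t\qquad(t\leq s\leq2t).
\end{equation}

\begin{lemma}\label{lem:defect}
Given $\epsilon>0$, for all $t$ large enough, every minimizer on $[0,2t]$
starting at $x_0$ satisfies $D(t)\leq\epsilon\,t\,(1+\norm{u(t)}^2)$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:path} on $[0,s]$ with $R=\sqrt t$, and use $U(x(s))\leq\dot D(s)$.
For almost every $s\in[t,2t]$,
\[
D(s)\leq C\theta t\norm{u(s)}^2+Ctf(\sqrt t)+C/\theta
+C\sqrt{t\,U(x_0)}+C\sqrt{t\,\dot D(s)}\,.
\]
By \eqref{eq:osc}, $t\norm{u(s)}^2\leq2t\norm{u(t)}^2+4D(s)$.
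For small $\theta$, the term in $D(s)$ is absorbed by the left side.
Lemma \ref{lem:ric} then gives
\[
D(t)\leq C\theta t\norm{u(t)}^2+Ctf(\sqrt t)+C/\theta+C\sqrt{t\,U(x_0)}\,.
\]
Choose first $\theta$ small and then $t$ large.
\end{proof}

\begin{prop}\label{prop:cauchy}
Given $\epsilon>0$ there is $t_\epsilon$ such that every minimizer on $[0,2T]$
starting at $x_0$ satisfies
\[
\norm{u(t)-u(T)}\leq\epsilon\,(1+\norm{u(T)})\qquad(t_\epsilon\leq t\leq T).
\]
\end{prop}

\begin{proof}
Otherwise there are minimizers $x_n$ on $[0,2T_n]$ and times $t_n\leq T_n$,
with $t_n\to+\infty$, that violate the inequality.
Put $M_n=1+\norm{u_n(T_n)}$ and $b_n=u_n/M_n$.
Increasing $t_n$, we can assume that $\norm{b_n(t)-b_n(T_n)}\leq\epsilon$
on $[t_n,T_n]$, with equality at $t_n$.
By Lemma \ref{lem:defect}, $D_n(t)=o(tM_n^2)$ uniformly on this interval.

Consider all subsequential limits of $b_n(\tau_n)$, with $\tau_n\in[t_n,T_n]$.
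Choose one, $b$, whose components take the largest number of distinct values,
and pass to a subsequence with $b_n(\tau_n)\to b$.
Group the bodies into classes according to their position in $b$.
Fix $\eta<\epsilon/2$ so small that, on the closed ball of radius $\eta$ around $b$,
distances between different classes are bounded below by a positive constant.
One of $b_n(t_n)$, $b_n(T_n)$ lies outside this ball.
So there is an interval $J_n=[\sigma_n,\sigma_n']\subset[t_n,T_n]$,
with one end at $\tau_n$, on which $b_n$ stays in the ball,
and at whose other end $b_n$ is on the boundary.
Along a subsequence, the values at this other end converge to some $b'\neq b$.
By \eqref{eq:osc}, $\sigma_n'>2\sigma_n$ for large $n$.

On $J_n$, different classes are at distance at least $ct$.
By Lemma \ref{lem:iso} and \eqref{eq:g}, for each class $B$ the oscillation of
$\dot y_B$ on $J_n$ is at most $Cf(c\,\sigma_n)$, which tends to $0$.
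Let $\xi(t)$ be the center of mass of $B$ in the configuration $u_n(t)$. Then
\[
m_B\int_{t/2}^t|\dot y_B(s)-\xi(t)|^2\,ds\leq2D_n(t).
\]
Taking $t=2\sigma_n$ and $t=\sigma_n'$ gives $\xi(\sigma_n')-\xi(2\sigma_n)=o(M_n)$.
By \eqref{eq:osc}, also $\xi(2\sigma_n)-\xi(\sigma_n)=o(M_n)$.
So each class has the same center in $b'$ as in $b$.
Since $b'\neq b$, the configuration $b'$ is not constant on some class,
and it still separates different classes.
It has therefore more distinct components than $b$, which is a contradiction.
\end{proof}

Let now $x$ be a ray. After a shift of time, we can assume $U(x(0))<+\infty$.
The proposition with $\epsilon=1/2$ shows that $u(T)$ is bounded for large $T$.
Applied again, it shows that
\[
a=\lim_{t\to+\infty}x(t)/t
\]
exists. By Lemma \ref{lem:defect} we have $D(t)=o(t)$, hence
\begin{equation}\label{eq:means}
\frac1t\int_0^t\tfrac12\norm{\dot x}^2\to\tfrac12\norm{a}^2,\qquad
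\frac1t\int_0^tU(x)\to0,\qquad h=\tfrac12\norm{a}^2 .
\end{equation}

\subsection{Size and action of the clusters}

The \emph{clusters} of the ray are the classes of the relation $a_i=a_j$.
There is $c_1>0$ such that different clusters are at distance
at least $c_1t$ for large $t$.

\begin{prop}\label{prop:cluster}
Let $A$ be a cluster, let $a_A$ be the common value of the $a_i$ for $i\in A$,
and write $z=z_A$. As $t\to+\infty$ the following hold.
\begin{enumerate}
\item[(a)] $\dot y_A(t)\to a_A$, $\;y_A(t)=ta_A+O(\rho(t))$, and $z(t)=O(\rho(t))$.
\item[(b)] Fix $\Lambda>1$. Uniformly over the intervals $I\subset[t/\Lambda,\Lambda t]$
and the curves $\gamma:I\to E^A$ with the same ends as $z|_I$ and with
$\norm{\gamma}\leq\Lambda\rho(t)$,
\[
\int_IL_A\leq\int_I\Big(\tfrac12\norm{\dot\gamma}^2+U_A(\gamma)\Big)+o\big(t\,v(t)^2\big).
\]
\item[(c)] $\int_t^{2t}L_A=O(t\,v(t)^2)$.
\end{enumerate}
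\end{prop}

\begin{proof}
(a) By Lemma \ref{lem:iso}, $|\ddot y_A|\leq Cg(c_1t)$.
So $\dot y_A$ converges, necessarily to $a_A$, and $|\dot y_A-a_A|\leq Cf(c_1t)$.
Let $\omega_0$ solve $\dot\omega_0=\sqrt{f(\omega_0)}$.
By \eqref{eq:omega}, $\omega_0\approx\rho=o(t)$.
Thus $f(c_1t)\leq\dot\omega_0(t)$ for large $t$, and integration gives the estimate for $y_A$.

Assume from now on that $A$ is not a singleton, and put $\psi(t)=\Psi(z(t))=o(t)$.
Let $c$ be the constant of Lemma \ref{lem:gap}.
Take $t_1$ so large that, for $t\geq t_1$, the other clusters are at distance
at least $c_1t\geq c\,\psi(t)$ from $A$.
Suppose that $t_0>t_1$, that $c\,\psi(t_0)>R_0$, and that $B$ realizes $\Psi(z(t_0))$.
By Lemmas \ref{lem:gap} and \ref{lem:iso}, the function $\zeta(t)=\Psi_B(z(t))$
is $C^2$ near $t_0$, and
\begin{equation}\label{eq:zeta}
\zeta\leq\psi,\qquad\zeta(t_0)=\psi(t_0),\qquad
\ddot\zeta(t_0)\geq-C_1\,g(c\,\psi(t_0)),
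\end{equation}
with $C_1$ independent of $t_0$.

Let $\omega$ solve $\dot\omega=\sqrt{(4C_1/c)f(c\,\omega)}$ with
$\omega(t_1)>\max\{\psi(t_1),R_0/c\}$. Then $\ddot\omega=-2C_1g(c\,\omega)$.
Suppose that $\psi>\omega$ at some later time.
Since $\psi=o(t)$, for small $\epsilon>0$ the function
$\psi-\omega-\epsilon(t-t_1)$ attains a positive maximum at some $t_0>t_1$.
Then $\zeta-\omega-\epsilon t$ has a local maximum at $t_0$, and so
\[
\ddot\zeta(t_0)\leq-2C_1g(c\,\omega(t_0))\leq-2C_1g(c\,\psi(t_0)).
\]
This contradicts \eqref{eq:zeta}. Hence $\psi\leq\omega\approx\rho$.

(b) Subtracting from $\gamma$ its center of mass does not increase its action,
so we can assume that $\gamma$ is centered.
Replace $z$ by $\gamma$ in the ray, leaving $y_A$ and the other bodies unchanged.
Apart from $\int_IL_A$, this only affects the interaction of $A$ with the other clusters.
The corresponding distances remain larger than $ct$, and they change by $O(\rho(t))$.
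By \eqref{eq:g}, the integral of the interaction changes by at most
\[
Ct\,\rho(t)\,g(ct)\leq C\rho(t)f(ct/2)\leq C\rho(t)\,v(t)^2=o(t\,v(t)^2).
\]

(c) Put $S(l)=\int_{t-l}^{2t+l}L_A$ for $0\leq l\leq t/2$.
Then $S'(l)$ is almost everywhere at least the sum of the values of $U_A$ at the two ends.
Apply Lemma \ref{lem:path} to the subsystem $A$, with $R=\rho(t)$ and $\theta=1/4$.
By (a), (b) and \eqref{eq:doubling},
\[
S\leq Ct\,v(t)^2+C\rho(t)\sqrt{S'}\,.
\]
Lemma \ref{lem:ric} gives $S(0)\leq Ct\,v(t)^2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:convex}}

(i) The two estimates follow from (a) and (c), since the interactions between
different clusters are $O(f(c_1t))=O(v(t)^2)$. The energy is given by \eqref{eq:means}.

Let $\gamma$ join $x(t_1)$ to $x(t_2)$ in time $t_2-t_1-\sigma$, with $\sigma\in\R$.
Continue it by $x|_{[t_2,t_2+T]}$, linearly reparameterized so as to last $T+\sigma$.
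Comparing this curve with $x|_{[t_1,t_2+T]}$, we get
\[
\calA(x|_{[t_1,t_2]})\leq\calA(\gamma)
-\frac{\sigma}{T+\sigma}\int_{t_2}^{t_2+T}\tfrac12\norm{\dot x}^2
+\frac{\sigma}{T}\int_{t_2}^{t_2+T}U(x).
\]
By \eqref{eq:means}, the right side tends to $\calA(\gamma)-\sigma h$ as $T\to+\infty$.
Thus $x$ is a free time minimizer of $\calA_h$.

(ii) Let $x_n$ be a minimizer on $[0,n]$ from $x_0$ to $p_n=x_0+na+\nu(x_0+na)$.
We have $u_n(n)\to a$, and $U(p_n)\leq\mu f(1)$ by \eqref{eq:spread}.
Lemma \ref{lem:path}, with $R=\sqrt n$ and $\theta$ arbitrarily small, gives $D_n(n)=o(n)$.
Then $u_n(n/2)\to a$ by \eqref{eq:osc}, and Proposition \ref{prop:cauchy} yields
\[
\limsup_n\norm{u_n(t)-a}\leq\epsilon\,(1+\norm{a})\qquad(t\geq t_\epsilon).
\]
Together with Lemma \ref{lem:defect}, this bounds the action of $x_n$
on each compact interval. So a subsequence converges locally uniformly
to a curve $x$ of locally finite action, with $x(0)=x_0$ and $x(t)/t\to a$.

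To see that $x$ is a ray, let $\gamma$ agree with $x$ outside a compact interval.
Take a later time $t$ with $U(x(t))<+\infty$. Near $x(t)$ the function $U$ is
finite and continuous. On a short fixed interval ending at $t$, add to $\gamma$
the affine function that goes from $0$ to $x_n(t)-x(t)$.
We obtain competitors for $x_n|_{[0,t]}$ whose action tends to $\calA(\gamma|_{[0,t]})$.
Lower semicontinuity gives $\calA(x|_{[0,t]})\leq\calA(\gamma|_{[0,t]})$. \qed

\section{Proof of the main theorem}\label{s:main}

We now assume (P) as well. Fix a ray and a cluster $A$ with at least two bodies,
and write $z=z_A$. The main point is to prove that
\begin{equation}\label{eq:goal}
\liminf_{t\to+\infty}\;r_{ij}(t)/\rho(t)>0\qquad(i,j\in A,\ i\neq j).
\end{equation}

\subsection{Rescaled clusters}

We adapt to large times the blow-up method used for collisions in \cite{FeTe}.
Given $t_n\to+\infty$, put $\rho_n=\rho(t_n)$, $v_n=v(t_n)$, and
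\[
z_n(s)=\frac{z(st_n)}{\rho_n}\,,\qquad f_n(r)=\frac{f(\rho_nr)}{v_n^2}\,.
\]
Let $\calA^n$ be the action of the subsystem $A$ for the potential $f_n$.
The integral of $L_A$ over $[s_1t_n,s_2t_n]$ equals $t_nv_n^2\,\calA^n(z_n|_{[s_1,s_2]})$.
So Proposition \ref{prop:cluster} and \eqref{eq:doubling} have two consequences
on each compact subinterval of $(0,+\infty)$:
\begin{itemize}
\item the curves $z_n$ and their actions $\calA^n(z_n)$ are bounded;
\item $z_n$ minimizes $\calA^n$ up to an error $o(1)$,
against uniformly bounded competitors.
\end{itemize}
Passing to a subsequence, $z_n$ converges to a curve $\bar z$,
locally uniformly and weakly in $H^1_{\rm loc}$.
By (P) we can also assume that $f_n(r)\to r^{-\alpha}$,
and we call $\alpha$ the \emph{exponent} of the subsequence.
If $\alpha<+\infty$, monotonicity makes this convergence locally uniform on $(0,+\infty)$.
To prove \eqref{eq:goal}, it suffices to show that $\bar z(1)$ never has a collision.

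\subsection{Positive exponent}\label{ss:pos}

Suppose that $\alpha=+\infty$. By monotonicity, $f_n(r_n)\to+\infty$ whenever $r_n\to r<1$.
By Fatou's lemma, the distances of $\bar z(s)$ are at least $1$ for almost every $s$,
hence for every $s$.

Suppose that $0<\alpha<+\infty$, and let $\bar\calA$ be the action of $A$ for the
potential $r^{-\alpha}$. Now $r_n\to r\geq0$ implies $\liminf f_n(r_n)\geq r^{-\alpha}$.
Therefore $\bar\calA(\bar z)\leq\liminf\calA^n(z_n)<+\infty$ on compact intervals,
and $\bar z(s)$ is collision-free for almost every $s$.

If $\alpha\geq2$, the Cauchy-Schwarz inequality shows that
$|\dot r_{ij}|\,r_{ij}^{-\alpha/2}$ is locally integrable along $\bar z$.
Hence $r_{ij}$ cannot pass from a positive value to $0$.

If $\alpha<2$, choose $s_1<1<s_2$ at which $\bar z$ is collision-free,
and let $\gamma$ minimize $\bar\calA$ on $[s_1,s_2]$ with the same ends as $\bar z$.
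By Marchal's theorem, $\gamma$ has no collision.
Add to it the affine function which makes its ends equal to those of $z_n$,
and call the result $\gamma_n$. Then $\calA^n(\gamma_n)\to\bar\calA(\gamma)$, and so
\[
\bar\calA(\bar z|_{[s_1,s_2]})\leq\liminf\calA^n(z_n|_{[s_1,s_2]})\leq\bar\calA(\gamma).
\]
Thus $\bar z|_{[s_1,s_2]}$ is itself a minimizer,
and Marchal's theorem shows that $\bar z(1)$ is collision-free.

\subsection{Exponent zero}

\begin{lemma}\label{lem:flat}
If $\alpha=0$, then $v(st_n)/v_n\to1$ for each $s>0$, and
$\bar z(s)=sb$ for some centered configuration $b$.
Moreover, on compact subintervals of $(0,+\infty)$, we have
$\dot z_n\to b$ in $L^2$, and $f_n(r_{ij}(z_n))\to1$ in $L^1$ for all $i\neq j$ in $A$.
\end{lemma}

\begin{proof}
We have $v(st_n)^2/v_n^2=f_n(\rho(st_n)/\rho_n)$, and the argument of $f_n$
lies between $1$ and $s$. This proves the first assertion.
It also gives $\rho(st_n)/\rho_n\to s$, hence $\norm{\bar z(s)}\leq Cs$ for all $s>0$.

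Fix $\Lambda>1$. Since the actions are bounded, we can choose
$s_1\in[1/(2\Lambda),1/\Lambda]$ and $s_2\in[\Lambda,2\Lambda]$, depending on $n$,
at which the rescaled potential of $z_n$ is bounded independently of $n$.
Let $b_n$ be the mean velocity of $z_n$ on $[s_1,s_2]$.
Compare $z_n$ with the curve of Lemma \ref{lem:path} for $f_n$, with $R=\theta$.
As $f_n(\theta)\to1$, we obtain
\[
\int_{s_1}^{s_2}\tfrac12\norm{\dot z_n-b_n}^2
+\sum_{i<j}c_{ij}\big(f_n(r_{ij}(z_n))-1\big)\,ds\leq C_\Lambda\,\theta+o(1).
\]
The distances are bounded, so each term of the sum is at least $-o(1)$, uniformly.
Since $\theta$ is arbitrary, all the terms tend to $0$ in $L^1$.
Therefore $\bar z$ is affine and $\dot z_n\to\dot{\bar z}$ in $L^2$.
It is linear because $\norm{\bar z(s)}\leq Cs$.
\end{proof}

We must show that $b$ has no collision. This cannot be seen in the limit problem.
The reason it holds is that a subsystem whose internal velocities are much smaller
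than $v_n$ lacks the energy to go on expanding, and the other bodies cannot supply it.

\begin{lemma}
The configuration $b$ of Lemma \ref{lem:flat} is collision-free.
\end{lemma}

\begin{proof}
Suppose not. Divide $A$ into classes according to the positions in $b$.
Call a class \emph{nontrivial} if it has at least two elements; there is at least one.
For a configuration $p\in E^A$ and a class $B$, let $p_B$ denote
the centered configuration of $B$ in $p$. Thus $b_B=0$.
Choose $\delta_0,c_0>0$ so that different classes are at distance at least $c_0$
in every configuration within $\delta_0$ of $b$.
Let $\delta\in(0,\delta_0]$, to be fixed later.
The constants $C$ below do not depend on $\delta$.

Put $q_n(t)=z(t)/(v_nt)$, and let $T_n$ be the first time after $t_n$ at which
\begin{equation}\label{eq:stop}
\norm{q_n(t)-b}=\delta\qquad\text{or}\qquad v(t)^2=v_n^2/2 .
\end{equation}
It is finite because $v\to0$, and $T_n/t_n\to+\infty$ by Lemma \ref{lem:flat}.

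\smallskip\noindent\emph{Step 1: the intermediate scales.}
Let $\tau_n\in[t_n,T_n]$. For fixed $r<1$,
\[
\frac{f(\rho(\tau_n)r)}{f(\rho(\tau_n))}\leq\frac{2f(\rho_nr)}{f(\rho_n)}\to2 .
\]
Since $r^{-\alpha}$ is unbounded on $(0,1)$ when $\alpha>0$,
a subsequence of $(\tau_n)$ can only have exponent zero.
So Lemma \ref{lem:flat} applies to these times as well.
Along any subsequence for which $q_n(\tau_n)\to p$ and $v(\tau_n)^2/v_n^2\to\lambda$, it gives
\begin{equation}\label{eq:avg}
\frac1{\tau_n}\int_{\tau_n/2}^{2\tau_n}
\norm{\dot z/v_n-p}^2+\sum_{i<j,\ i,j\in A}\big|f(r_{ij})/v_n^2-\lambda\big|\;dt\;\to\;0 .
\end{equation}
Every such limit satisfies $\norm{p_B}\leq\delta$.
As the times $\tau_n$ were arbitrary, for large $n$ and every class $B$ we have
\begin{equation}\label{eq:slow}
\int_\tau^{2\tau}\norm{\dot z_B}\,dt\leq2\delta\,v_n\tau\qquad(t_n\leq\tau\leq T_n).
\end{equation}
Pass to a subsequence with $q_n(T_n)\to b'$ and $v(T_n)^2/v_n^2\to\lambda\in[1/2,1]$.

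\smallskip\noindent\emph{Step 2: the outer impulse.}
For large $n$ and $t\in[t_n,T_n]$, each class is at distance at least $c_0v_nt>R_0$
from all the other bodies, inside or outside $A$.
We have $v_nt_n=\rho_n$ and $\rho(T_n)\leq v_nT_n\leq\sqrt2\,\rho(T_n)$.
The exponent being zero at both ends,
\[
G_n:=\int_{t_n/2}^{T_n}g(c_0v_nt)\,dt
=\frac{f(c_0\rho_n/2)-f(c_0v_nT_n)}{c_0v_n}
=\frac{v_n}{c_0}\,\big(1-\lambda+o(1)\big).
\]
By Lemma \ref{lem:iso}, the oscillation of $\dot y_B-\dot y_A$ on $[t_n,T_n]$ is at most $CG_n$.
Take its means over $[t_n,2t_n]$ and $[T_n/2,T_n]$, and use \eqref{eq:avg}.
It follows that the centers of $B$ in $b$ and in $b'$ differ by at most $C(1-\lambda)$.

\smallskip\noindent\emph{Step 3: the energy balance.}
Let $B$ be nontrivial, and let $\tau$ run over the times $2^kt_n\leq T_n$, $k\geq0$.
By Lemma \ref{lem:iso}, \eqref{eq:slow} and the monotonicity of $g$,
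the oscillation of $H_B$ on $[t_n,T_n]$ is at most
\[
C\sum_\tau g(c_0v_n\tau)\,\delta\,v_n\tau\;\leq\;C\delta\,v_nG_n
\;\leq\;C\delta\,v_n^2\,\big(1-\lambda+o(1)\big).
\]
By \eqref{eq:avg}, the means of $H_B/v_n^2$ over $[t_n,2t_n]$ and over $[T_n/2,T_n]$
tend to $-\mu_B$ and to $\frac12\norm{b'_B}^2-\lambda\mu_B$ respectively. Hence
\[
\tfrac12\norm{b'_B}^2+\mu_B(1-\lambda)\leq C\delta\,(1-\lambda).
\]
Fix $\delta$ so that $C\delta<\mu_B$ for all nontrivial classes.
Then $\lambda=1$, and $b'_B=0$ for every class.
By Step 2 the centers have not moved either, so $b'=b$.
But \eqref{eq:stop} implies that $\lambda=1/2$ or $\norm{b'-b}=\delta$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

We have proved \eqref{eq:goal}. With Theorem \ref{thm:convex} it gives
$r_{ij}\approx\rho$ inside each cluster, and clearly $r_{ij}\approx t$ between clusters.
All the distances eventually exceed $R_0$, so $x$ is eventually of class $C^2$
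by Lemma \ref{lem:iso}. Finally $U(x(t))\to0$, and therefore
\[
\sum_A m_A|\dot y_A|^2+\sum_A\norm{\dot z_A}^2=2h+2U(x)\to\norm{a}^2 .
\]
Since $\dot y_A\to a_A$, the first sum already tends to $\norm{a}^2$.
Thus $\dot z_A\to0$ for every cluster, and $\dot x\to a$. \qed

\subsection{Bodies on a line}\label{ss:line}

The theorem of \cite{BuMa} is stated without restriction on the dimension.
Theorem \ref{thm:main} also holds when $\dim E=1$, for rays without collisions.
Such a ray stays in the closed convex cone defined by one ordering of the bodies,
and we only use competitors in this cone.
The dimension entered the proof at two points.

First, Lemma \ref{lem:path} holds between two points of the cone,
with the same $\nu$ at both ends and $w=0$.

Second, in Section \ref{ss:pos} we need to know that a curve $\gamma$ which minimizes
$\bar\calA$ within the cone has no interior collision.
Let $r(s)$ be its least mutual distance.
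The variations $\gamma+\epsilon\varphi\nu$, with $\epsilon>0$ and a test function
$\varphi\geq0$, increase all the distances.
Minimality and Fatou's lemma then show that $r^{-1-\alpha}$ is locally integrable.
Reparameterizations of time show that the energy is constant,
so $|\dot r|\leq Cr^{-\alpha/2}$ near a collision time $s_0$.
Hence $r(s)\leq C|s-s_0|^{2/(2+\alpha)}$, which contradicts the integrability.

\section{A potential for which the alternative fails}\label{s:ex}

We prove Theorem \ref{thm:example} with a staircase potential.
At each step, a pair of bodies is held together because it gains from
leaving the range of two other bodies simultaneously.
Piecewise constant potentials were used by Montgomery \cite{Mon}
for a related purpose, to give counterexamples to Marchal's theorem.

Let $E=\R^2$, $N=4$ and $m_i=8$. We work modulo translations.
Writing $w_{ij}=r_i-r_j$, the kinetic energy is $\sum_{i<j}|\dot w_{ij}|^2$.
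Put $c_{12}=\kappa$, a small number, and $c_p=1$ for the five pairs
$p\in P=\{13,14,23,24,34\}$.

\subsection{A single step}

In this subsection $f$ is replaced by the indicator function $\chi$ of $[0,1)$,
and constants do not depend on $\kappa$.
Let $V(y)$ be the infimum of the action of the curves on $[0,+\infty)$ starting at $y$.

\begin{lemma}\label{lem:step}
If $\kappa$ is small enough, every curve $z$ starting at $0$ with action $V(0)$
satisfies $r_{12}(z(s))=0$ for $0\leq s\leq1/2$.
\end{lemma}

\begin{proof}
Let $Z$ be the set of configurations with $r_p\geq1$ for all $p\in P$.
Let $\Delta\in Z$ be a configuration with $r_{12}=0$ and $r_p=1$ for all $p\in P$.
On $Z$ we have $U\leq\kappa$, so a path of length $\ell$ in $Z$ can be traversed
with action at most $C\sqrt\kappa\,\ell$.
By \eqref{eq:spread}, this gives $V(\Delta)\leq C\sqrt\kappa$. It also gives
\begin{equation}\label{eq:lip}
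V(\Delta)\leq V(y)+C\sqrt\kappa\,\norm{y-\Delta}\qquad\text{for $y\in Z$ near $\Delta$}.
\end{equation}
Indeed, we can dilate $\Delta$ by a factor $1+C\norm{y-\Delta}$,
go straight to the dilate of $y$, and contract, without leaving $Z$.

Put $\sigma=\sqrt{1+\kappa/5}$. The curve $s\mapsto\sigma s\Delta$ reaches $\Delta$
with action $10\sigma$, so
\[
V(0)\leq10\sigma+V(\Delta)\leq10+C\sqrt\kappa\,.
\]
Let $s^*$ be the first time at which $z\in Z$, and let $s_p\leq s^*$ be
the first time at which $r_p=1$.
Before $s^*$ we have $U\geq1$, so $s^*\leq11$.
Each pair $p\in P$ contributes at least $1/s_p+s_p\geq2$ to the action.
For small $\kappa$ it follows that $s_p\geq1/2$ and $\int|\dot w_{12}|^2\leq C\sqrt\kappa$.
In particular $r_{12}\leq C\kappa^{1/4}<1$ on $[0,s^*]$.

On this interval we thus have $U\geq\sigma^2\sum_{p\in P}\chi(r_p)$.
Let $e_p=w_p(s_p)$, a unit vector, and let $\xi_p(s)$ equal $\sigma e_p$ for $s<s_p$
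and $0$ afterwards. Completing squares, we find that
$X=\calA(z|_{[0,s^*]})-10\sigma$ satisfies
\begin{equation}\label{eq:X}
X\geq\int_0^{s^*}|\dot w_{12}|^2+\sum_{p\in P}\int_0^{s^*}|\dot w_p-\xi_p|^2
+\sum_{p\in P}\int_{s_p}^{s^*}\chi(r_p).
\end{equation}
On the other hand, minimality gives
\begin{equation}\label{eq:Xup}
X\leq V(\Delta)-V(z(s^*))\leq C\sqrt\kappa\,.
\end{equation}

Consider one of the triangles $134$ and $234$, with its three edges oriented so that
$\sum w_p=0$. By \eqref{eq:X}, $\int_0^{s^*}|\sum\xi_p|^2\leq3X$.
Restricting to $[0,1/2]$ gives $|\sum e_p|^2\leq6X\leq1/4$.
So $|\sum\xi_p|\geq1/2$ whenever exactly one or two of the three times $s_p$ have passed.
These three times therefore differ by at most $12X$.
The two triangles share an edge, so the five times $s_p$ differ by at most $24X$.
From the last of them until $s^*$, some $\chi(r_p)$ equals $1$,
and by \eqref{eq:X} this lasts at most $X$.
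Hence $s^*-s_p\leq25X$ for all $p$. By \eqref{eq:X} again,
\[
1\leq r_p(s^*)\leq1+\int_{s_p}^{s^*}|\dot w_p|\leq1+\sqrt{25X\cdot X}=1+5X .
\]
Bodies $1$ and $2$ are close, so they lie on the same side of the line through $3$ and $4$.
It follows that $z(s^*)$ is within $CX$ of an isometric copy of $\Delta$.
Now \eqref{eq:lip} and \eqref{eq:Xup} give $X\leq C\sqrt\kappa\,X$.
For small $\kappa$ this means $X=0$, and then $w_{12}=0$ on $[0,s^*]$ by \eqref{eq:X}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:example}}

Fix $\kappa$ as in Lemma \ref{lem:step}; constants may now depend on it.
Let $R_k=k!$, and let $f$ be a smooth bounded attractive potential with
\[
f=R_k^{-4}\quad\text{on }[R_{k-1}+1,R_k],\qquad k\geq3 .
\]
Let $W(y)$ be the infimum of the action, for $f$, of the curves on $[0,+\infty)$ starting at $y$.

Suppose that all the distances of $y$ are at least $R_{k-1}$, and move along $y+s\,\nu(y)$.
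By \eqref{eq:spread}, all the distances are at least $R_{k-1}+1$ once $s=\sqrt{3R_{k-1}}$.
At speed $\dot s=R_{k-1}^{-2}$, this first stage costs $O(R_{k-1}^{-3/2})=o(1/R_k)$.
Then, for $j=k,k+1,\dots$, continue at speed $R_j^{-2}$ until $s=R_j+1$,
at cost $O(1/R_j)$. Hence
\begin{equation}\label{eq:W}
W(y)\leq C/R_k .
\end{equation}
In particular $W(0)$ is finite, and by the direct method it is attained by a curve $x$.
This curve is a free time minimizer of $\calA_0$, and its action on $[t,+\infty)$ is $W(x(t))$.
Since $\dot x\in L^2$, we have $x(t)=o(t)$.

Let $\tau_k$ be the first time at which all the distances are at least $R_{k-1}$.
Between $\tau_k$ and $\tau_{k+1}$ we have $U\geq\kappa R_k^{-4}$.
So \eqref{eq:W} gives $\tau_{k+1}-\tau_k\leq CR_k^3$, and then
$\norm{x(\tau_{k+1})-x(\tau_k)}\leq CR_k$ by the Cauchy-Schwarz inequality.
Summing, $\tau_k=o(R_k^3)$ and $x(\tau_k)=o(R_k)$. Put
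\[
z_k(s)=x(\tau_k+sR_k^3)/R_k,\qquad f_k(r)=R_k^4f(R_kr)\geq\chi(r).
\]
The action of $z_k$ for $f_k$ is $R_kW(x(\tau_k))\leq C$.
A subsequence therefore converges locally uniformly to a curve $z$ with $z(0)=0$.
As $\chi$ is lower semicontinuous, the action of $z$ for $\chi$
is at most $\liminf R_kW(x(\tau_k))$.

We claim that $\limsup R_kW(x(\tau_k))\leq V(0)$.
Given $\epsilon>0$, take a curve $\gamma$, defined on a compact interval,
which goes from $0$ to a configuration with all distances at least $1$,
and whose action for $\chi$ is at most $V(0)+\epsilon$.
Dilate it by $1+2\epsilon$, approximate it in $H^1$ by a polygonal curve,
and add a small generic constant.
We obtain a collision-free curve $\gamma'$ with $\norm{\gamma'(0)}\leq\epsilon$,
with kinetic action at most $C\epsilon$ larger than that of $\gamma$,
and with $r_{ij}(\gamma')\geq1+\epsilon$ whenever $r_{ij}(\gamma)\geq1$.
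Then $f_k(r_{ij}(\gamma'))\leq\chi(r_{ij}(\gamma))+o(1)$ uniformly.

It remains to complete $\gamma'$ at both ends, in the rescaled variables.
Starting from $z_k(0)=o(1)$, the first stage described above costs $o(1)$,
and leads to a configuration of size $o(1)$ at which every $f_k(r_{ij})\leq1$.
From there, Lemma \ref{lem:path} with $\tau=R=\epsilon$ and $\theta=1/4$
reaches $\gamma'(0)$ at cost $C\epsilon$.
After the end of $\gamma'$, the remaining cost is $O(R_k/R_{k+1})$ by \eqref{eq:W}.
The total is at most $V(0)+C\epsilon+o(1)$, which proves the claim.

Thus $z$ has action $V(0)$, and $r_{12}(z(1/2))=0$ by Lemma \ref{lem:step}.
At the times $t_k=\tau_k+R_k^3/2$ of our subsequence, this says that $r_{12}(t_k)=o(R_k)$.
On the other hand, for large $k$ the number $t_kR_k^{-2}\sim R_k/2$ lies in $[R_{k-1}+1,R_k]$,
so it equals $\rho(t_k)$. Hence $r_{12}(t_k)/\rho(t_k)\to0$. \qed

\end{document}
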